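\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{From the shortest to the longest self-avoiding walk on percolation
clusters:\\ a line of fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shortest, the kinetically averaged and the longest self-avoiding walk (SAW)
on a critical percolation cluster have so far been three separate problems with
three separate exponents. We show that they are the members $\kappa=-1,0,1$ of a
continuous family of averaging rules, in which a growing walk favors the longer
continuation with a bias $\kappa$. Each rule is exactly stable under coarse
graining, and its field theory is renormalizable to all orders without any flow
of $\kappa$. We calculate the continuously varying exponent $\nu(\kappa)$ in
closed form to two-loop order. The result reproduces the known exponents
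$\nu_{\min}$ and $\nu_{\text{SAW}}$, and it corrects the published two-loop
exponent $\nu_{\max}$ of the longest SAW.
\end{abstract}
\maketitle

Self-avoiding walks (SAWs) on percolation clusters are the standard model of
linear polymers in strongly disordered media~\cite{Chak05,MeHa89}. How their
length grows with the distance between their ends depends on how the walks are
weighted. Janssen and Stenull~\cite{JaSt07,JaSt12} found that equal (static)
weights spoil renormalizability, whereas kinetic weights, which are shared evenly
at each ramification, do not. They calculated to second order in
$\varepsilon=6-d$ the exponent $\nu_{\text{SAW}}$ of the kinetic average, a family
of multifractal exponents $\nu^{(\alpha)}$, and the exponent $\nu_{\max}$ of the
longest SAW. The exponent $\nu_{\min}$ of the shortest SAW follows from dynamical
percolation, analytically to two loops~\cite{Ja85} and numerically to
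three~\cite{Hn25}. Simulations and exact enumerations are reported in
Refs.~\cite{BlJa08,FrJa14}.

What has been missing is a connection between these exponents. A random resistor
network with nonlinearity $r$ yields the shortest and the longest SAW for
$r\to+0$ and $r\to-0$~\cite{BMHA86,Ha87}, but it jumps from one to the other, and
Ref.~\cite{JaSt07} notes that no limit is known that reaches the average SAW in
between. In this letter, we fill the jump with a line of fixed points. We first
define a one-parameter family of averaging rules and prove that each of them is
stable under coarse graining. We then show that the corresponding field theory is
renormalizable, and we calculate the exponent along the whole line to two-loop
order. At one end of the line, this calculation reveals an error in the published
$\nu_{\max}$. Finally, we comment on multifractality.

We begin with the averaging rule. Consider a finite network with bond lengths
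$s_e\geq0$ and two connected terminals $x$ and $y$. Let $\gamma$ be an initial
piece of a SAW from $x$ to $y$. We call a bond $e$ at the tip of $\gamma$
\emph{viable} if the extended walk $\gamma e$ is again such a piece. For
$-1\leq\kappa\leq1$, we set $V(\gamma)=0$ if $\gamma$ has reached $y$, and
otherwise
\begin{align}
V(\gamma)={}&\frac{1+\kappa}{2}\max_e\big[s_e+V(\gamma e)\big]\nonumber\\
&+\frac{1-\kappa}{2}\min_e\big[s_e+V(\gamma e)\big]\,,
\label{rule}
\end{align}
with $e$ running over the viable bonds. We write $V$ for the value at the start,
$\gamma=x$. It is the mean length of a walk that grows from $x$ and takes, at each
step, a maximizing bond with probability $(1+\kappa)/2$ and a minimizing bond
otherwise. For $\kappa=-1$ and $1$, $V$ is the length of the shortest and the
longest SAW. For $\kappa=0$, it is the kinetic average whenever at most two bonds
are viable, as is always the case on the Feynman diagrams below. Recursions of
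this type are familiar from random-turn games and biased
tug-of-war~\cite{PSSW09,PPS10}; here the game is played with a SAW. At the
percolation threshold, we are interested in
\begin{equation}
\frac{[\chi V]_p}{[\chi]_p}\sim|\mathbf{x}-\mathbf{y}|^{D(\kappa)}\,,\qquad
\nu(\kappa)=\frac{1}{D(\kappa)}\,,
\end{equation}
where $\chi$ indicates that $x$ and $y$ are connected and $[\cdots]_p$ is the
average over the diluted lattice.

At a twofold ramification with continuations of mean lengths $\ell$ and $\ell'$,
Eq.~(\ref{rule}) gives
\begin{equation}
\Phi(\ell,\ell')=\tfrac12(\ell+\ell')+\tfrac{\kappa}{2}|\ell-\ell'|\,.
\label{Phi}
\end{equation}
This form is forced on any rule that depends only on $\ell$ and $\ell'$, is
symmetric, respects the addition of lengths in series, and contains no scale.
Indeed, these conditions imply
$\Phi=\min(\ell,\ell')+|\ell-\ell'|\,\Phi(1,0)$, and an average has
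$0\leq\Phi(1,0)\leq1$. Backward induction in Eq.~(\ref{rule}) shows that $V$ is
nondecreasing in $\kappa$, that it is piecewise linear and homogeneous in the
$s_e$, and that changes $\Delta s_e$ alter it by at most $\sum_e|\Delta s_e|$.

Next we coarse grain. Let $H$ be a connected part of the network that contains
neither terminal. Two statements hold exactly, for any coordination numbers:

(a) If $H$ is attached to the rest by two bonds, it can be replaced by a single
bond without changing $V$. The length $V_H^{\rightarrow}$ or $V_H^{\leftarrow}$ of
this bond is the value of Eq.~(\ref{rule}) for crossing $H$ in the respective
direction.

(b) If $H$ is attached by three bonds, contracting it to a point changes $V$ by at
most the total length of $H$.

To prove them, note that a walk which has entered and left $H$ cannot return,
since it would need two further attaching bonds. Hence the mean length $Z_j$ that
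remains when the walk takes exit $j$ does not depend on the route inside $H$.
Statement (a) follows because an additive constant passes through
Eq.~(\ref{rule}). For (b), the bound on changes of length allows us to assume that
all bonds in $H$ have length zero. If only one exit leads on to $y$, the value in
$H$ is the corresponding $Z_j$. If both do, we claim that the value is
$\Phi(Z_1,Z_2)$ at every position in $H$ from which both can still be reached.
Delete the visited sites, including the tip. If both exits are attached to the
same component of what is left of $H$, every viable step enters this component and
keeps both exits accessible. All these steps have the value $\Phi(Z_1,Z_2)$ by
backward induction. Otherwise, every viable step keeps exactly one exit
accessible, and each exit is kept by some step, so that Eq.~(\ref{rule}) gives
$\Phi(Z_1,Z_2)$ directly. This is the value for a pointlike $H$. Since the
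contraction does not affect which steps outside $H$ are viable, (b) follows. Thus
a node with an arbitrarily complicated interior acts like a simple node \emph{with
the same} $\kappa$.

We now turn to field theory. We use the real-world interpretation of Feynman
diagrams~\cite{JaStOe99,JaSt00,JaSt07}; a related expansion describes paths on
minimum spanning trees~\cite{JaRe10}. The perturbation series for
$[\chi e^{-wV}]_p$ consists of the diagrams of the cubic theory of percolation,
with coupling $g$ and mass parameter $\tau$. Each propagator is the difference of
a conducting and an insulating line, and the Schwinger parameter $s_i$ of a
conducting line is its length. The usual integrand of a self-energy diagram
$\Gamma$ is therefore multiplied by
\begin{equation}
\sum_S(-1)^{|S|}\chi(\Gamma\setminus S)\,e^{-wV(\Gamma\setminus S)}\,,
\label{feyn}
\end{equation}
where $S$ runs over all sets of insulating lines. We regard the external legs as
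bonds of length zero that end at the terminals, so that (a) and (b) apply to all
subdiagrams. The only superficially divergent subdiagrams $H$ have three or two
legs, and their divergences arise when their Schwinger parameters shrink to zero.

A three-leg subdiagram diverges logarithmically, so only the limit of
Eq.~(\ref{feyn}) matters. If the conducting lines of $H$ leave one leg isolated
from the others, the conducting and insulating versions of this leg cancel (or
$\chi=0$, if the leg is external). In all other terms, (b) turns $V$ into its
value on the reduced diagram. The divergence is thus that of ordinary percolation.
It renormalizes $g$ and leaves $\kappa$ untouched.

A two-leg subdiagram on a line $i$ diverges quadratically, so we also need the
first order in its Schwinger parameters. The zeroth order again gives the
counterterms of ordinary percolation. By (a), the first order shifts $V$ by
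$P^{\rightarrow}V_H^{\rightarrow}+P^{\leftarrow}V_H^{\leftarrow}$, where the $P$'s
are the derivatives of $V$ with respect to the two directed lengths of line $i$,
and $P^{\rightarrow}+P^{\leftarrow}=\partial V/\partial s_i$. These derivatives
exist away from ties between two options in Eq.~(\ref{rule}). Ties have measure
zero, because the length of the first bond of one option does not enter the other.
The remainder of the expansion is therefore of second order after integration over
the other parameters, and it converges. The sum over all $H$ is invariant under
reflection, so both directions carry the same divergence. The result is
proportional to $w\,\partial V/\partial s_i$, with a coefficient that does not
depend on the surrounding diagram, and it is removed by renormalizing $w$. Nested
and overlapping divergences are subtracted recursively as usual. Hence, to all
orders, a single $\kappa$-dependent renormalization factor for $w$ is needed in
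addition to those of percolation, and $D(\kappa)$ is the scaling dimension of $w$.

To calculate this dimension, we need the part linear in $w$ at zero momentum. Up to
two loops there are the simple bubble $0$ and two diagrams $A$ and $B$ described
below. Each contributes
\begin{equation}
\frac{1}{2}\frac{g^{2n}}{(4\pi)^{nd/2}}\int\prod_i ds_i\,
\frac{e^{-\tau\sum_i s_i}}{U^{d/2}}\,W
\end{equation}
to the $w$-derivative of the two-point vertex function. Here $n$ is the number of
loops, $U$ is the first Symanzik polynomial, and
$W=\sum_S(-1)^{|S|}\chi V$. Let $\langle W\rangle u^n$ be $n$ times the residue of
the simple pole in $\varepsilon$ after minimal subtraction of subdivergences,
where $u$ is the renormalized version of $g^2/(4\pi)^3$. The bracket is linear in
$W$, and
\begin{equation}
D=2-\eta+u_*\langle W_0\rangle
+u_*^2\big(\langle W_A\rangle+\langle W_B\rangle\big)+O(\varepsilon^3)\,,
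\label{Dgen}
\end{equation}
with the percolation values~\cite{ABKM81}
\begin{equation}
\eta=-\frac{\varepsilon}{21}-\frac{206\,\varepsilon^2}{9261}\,,\qquad
u_*=\frac{2\varepsilon}{7}+\frac{671\,\varepsilon^2}{3087}\,.
\end{equation}
In the absence of subdivergences, $\langle W\rangle$ is the integral of $W/U^3$
with one Schwinger parameter, or a sum of them, fixed to unity. The bubble has
$U=s_1+s_2$ and $W_0=\Phi(s_1,s_2)-s_1-s_2$, and therefore
\begin{equation}
k:=\langle W_0\rangle=-\frac12+\frac{\kappa}{4}\,.
\end{equation}

In diagram $A$, line $1$ is parallel to a chain made of lines $2$ and $3$ with a
bubble $4,5$ between them. We put $t=s_2+s_3$, $R=s_1+t$, $\sigma=s_4+s_5$ and
$\delta=|s_4-s_5|$, so that $U=\sigma R+s_4s_5$. Diagram $B$ is the Wheatstone
bridge. Lines $1,2$ start at $x$, lines $3,4$ continue them, respectively, to $y$,
and line $5$ is the rung. We put $a=s_1+s_2$, $b=s_3+s_4$, $c=s_5$, $\xi=s_1-s_2$
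and $\zeta=s_3-s_4$, so that $U=ab+bc+ca$. A weight $W=s_i$ doubles line $i$ and
produces an ordinary vertex diagram. The known coefficients $-1/4$, $7/72$ and
$-1/2$ of the three two-loop vertex diagrams of cubic theories [Eq.~(2.6) of
Ref.~\cite{GJP16}] translate into
\begin{equation}
\langle\sigma\rangle=\langle a\rangle=\langle b\rangle=\frac14\,,\quad
\langle R\rangle=-\frac{7}{24}\,,\quad \langle c\rangle=\frac12\,.
\label{lin}
\end{equation}
As a check of the normalization, the red bonds have $W_0=-s_1-s_2$,
$W_A=R+\sigma$ and $W_B=2(a+b+c)$. Equation~(\ref{Dgen}) then returns their known
dimension $2-5\varepsilon/21-653\varepsilon^2/18522$.

Our strategy is to split off from $W$ a linear weight with the same
subdivergences. We may first integrate over $t$, $\xi$ and $\zeta$, on which $U$
does not depend, and over $\delta$, which drops out of $U$ as the inner bubble
shrinks. These integrations act in the same way on a diagram and on its
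subtraction terms. A remainder that is free of subdivergences after them needs no
subtraction.

Consider diagram $A$, and let $v=\Phi(s_4,s_5)=(\sigma+\kappa\delta)/2$. The sets
$S$ that leave both branches connected give the first three terms of
\begin{align}
W_A={}&\Phi(s_1,t+v)-\Phi(s_1,t+s_4)\nonumber\\
&-\Phi(s_1,t+s_5)+R+\sigma-v\,.
\end{align}
Those that break the chain give $s_1$, and those that break only line $1$ give
$t+\sigma-v$. The measure is $t\,dt\,dR\,ds_4\,ds_5$ with $0<t<R$. We use
\begin{gather}
\int_0^R t\,dt\,|R-2t-s|=\frac{R^3+sR^2}{4}+h(s)\,,\nonumber\\
h(s)=\frac{(R-s)_+^3-R^3+3sR^2}{12}\,,
\end{gather}
where $(\cdot)_+$ denotes the positive part, and obtain
\begin{align}
\int_0^R t\,dt\,W_A={}&\frac{R^2}{2}\Big[-kR+k^2\sigma
+\frac{k\kappa}{2}\Big(\delta-\frac{\sigma}{2}\Big)\Big]\nonumber\\
&+\frac{\kappa}{2}\big[h(v)-h(s_4)-h(s_5)\big]\,.
\label{WAint}
\end{align}
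The first two terms are the linear weight $-kR+k^2\sigma$. In the others we set
$\sigma=1$. Then $\delta$ is uniform on $[0,1]$, and $U=R+\omega$ with
$\omega=(1-\delta^2)/4$. The required integrals are
\begin{gather}
\int_0^\infty\!dR\int_0^1\!d\delta\,
\frac{R^2(\delta-\frac12)}{(R+\omega)^3}
=\int_0^1\!d\delta\,(\tfrac12-\delta)\ln\omega=\ln2-\frac12\,,\nonumber\\
\int_0^\infty\frac{h(s)\,dR}{(R+\omega)^3}
=\frac14\Big[(\omega+s)\ln\Big(1+\frac{s}{\omega}\Big)-s\Big]\,.
\end{gather}
For $s=v$, the last expression integrates over $\delta$ to
$[I(\kappa)-1/2-\kappa/4]/4$, where
\begin{align}
I(\kappa)={}&\frac14\int_0^1\!d\delta\,(3+2\kappa\delta-\delta^2)
\ln\frac{3+2\kappa\delta-\delta^2}{1-\delta^2}\nonumber\\
={}&\frac{4-3\kappa-\kappa^3}{6}\ln(2+2\kappa)
+\frac{9\kappa+2\kappa^3}{12}\ln3\nonumber\\
&+\frac{\rho^3}{6}\ln\frac{3+\kappa+\rho}{3+\kappa-\rho}
-\frac43\ln2+\frac{4+\kappa-2\kappa^2}{12}
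\label{I}
\end{align}
and $\rho=\sqrt{3+\kappa^2}$. In particular,
\begin{align}
I(1)&=\tfrac94\ln3-\tfrac43\ln2+\tfrac14\,,\nonumber\\
I(-1)&=-\tfrac94\ln3+4\ln2+\tfrac1{12}\,.
\label{Ipm}
\end{align}
Since $s_4$ and $s_5$ are the values of $v$ at $\kappa=\pm1$, the terms
$h(s_4)+h(s_5)$ give $[I(1)+I(-1)-1]/4$. Altogether,
\begin{align}
\langle W_A\rangle={}&\frac{7k}{24}+\frac{k^2}{4}
+\frac{k\kappa}{4}\Big(\ln2-\frac12\Big)\nonumber\\
&+\frac{\kappa}{8}\Big[I(\kappa)-\frac83\ln2+\frac16-\frac{\kappa}{4}\Big]\,.
\label{A}
\end{align}

Now consider diagram $B$, and let $z=\min(|\zeta|,c)$ and
$\hat\zeta=z\operatorname{sign}\zeta$. If all lines conduct, then
\begin{align}
V&=\Phi\big(s_1+\Phi(s_3,c+s_4),\,s_2+\Phi(s_4,c+s_3)\big)\nonumber\\
&=\frac{a+b+c}{2}
+\frac{\kappa}{2}\Big[\max(|\zeta|,c)+|\xi-\kappa\hat\zeta|\Big]\,.
\end{align}
An insulating rung gives $V=(a+b+\kappa|\xi+\zeta|)/2$. The four sets that consist
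of one other line give together
$2(a+b+c)+\kappa\max(|\xi|,c)+\kappa\max(|\zeta|,c)$. The eight connected networks
with two insulating lines give $4(a+b)+2c$, and the two with three insulating
lines give $a+b$. With alternating signs, this adds up to
\begin{align}
W_B={}&a+b+\frac{c}{2}+\frac{\kappa}{2}\Big[|\xi-\kappa\hat\zeta|-|\xi+\zeta|
\nonumber\\
&\qquad-2\max(|\xi|,c)-\max(|\zeta|,c)\Big]\,.
\label{WB}
\end{align}
The measure is $ab\,da\,db\,dc$ times a uniform average, denoted by an overbar,
over $|\xi|<a$ and $|\zeta|<b$. With $q=|\kappa|$, we have
\begin{align}
\overline{|\xi-\kappa\hat\zeta|}
&=\frac a2+\int_0^1d\lambda\;\overline{(qz-\lambda a)_+}\,,\nonumber\\
\overline{|\xi+\zeta|}
&=\frac{a+b}{2}-\overline{\min(|\xi|,|\zeta|)}\,,\nonumber\\
\overline{\max(|\zeta|,c)}&=\frac b2+c-\overline{z}\,.
\label{split}
\end{align}
The subdivergences $a,c\to0$ and $b,c\to0$ reside entirely in the linear terms.
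The two maxima in Eq.~(\ref{WB}) have the same bracket by symmetry.

For $b<a=1$, the average of $\min(|\xi|,|\zeta|)$ is $b/2-b^2/6$, and
$\int_0^\infty dc\,U^{-3}=1/[2b^2(1+b)]$. Doubling to include $b>a$, we find
\begin{equation}
\langle\min(|\xi|,|\zeta|)\rangle=\int_0^1\frac{(3-b)\,db}{6(1+b)}
=\frac23\ln2-\frac16\,.
\end{equation}
The other nonlinear terms depend only on $z$ and $a$. We again set $a=1$ and use
\begin{equation}
\int_{|\zeta|}^\infty\frac{db}{U^3}=\frac{1}{2(1+c)(c+|\zeta|+c|\zeta|)^2}\,.
\end{equation}
Integrating this along the two half-lines $\min(|\zeta|,c)=z$ gives the density of
$z$,
\begin{equation}
\mu(z)=\frac{1}{z(2+z)}-\frac{1}{2(1+z)^2}+\frac12\ln\frac{z(2+z)}{(1+z)^2}\,.
\end{equation}
The function $Y(\lambda)=\langle(z-\lambda a)_+\rangle$ satisfies $Y''=\mu$ and
vanishes at infinity, so that
\begin{equation}
Y(\lambda)=\frac14+\frac{\lambda(2+\lambda)}{4}
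\ln\frac{\lambda(2+\lambda)}{(1+\lambda)^2}\,.
\end{equation}
Thus $\langle z\rangle=Y(0)=1/4$ and $\langle\max(|\zeta|,c)\rangle=3/8$. The
integral over $\lambda$ in Eq.~(\ref{split}) contributes $q^2J(q)$, where
\begin{align}
J(q)={}&\int_0^{1/q}\!Y(\lambda)\,d\lambda
=\frac{1+3q-2q^3}{12q^3}\ln\frac{1+2q}{(1+q)^2}\nonumber\\
&+\frac{1}{12q}-\frac16\ln(1+2q)+\frac13\ln2\,.
\label{J}
\end{align}
This function is finite at $q=0$, and $J(1)=1/12$. Collecting terms, we get
\begin{equation}
\langle W_B\rangle=\frac34
+\frac{\kappa}{2}\Big[\kappa^2J(|\kappa|)+\frac23\ln2-\frac{17}{12}\Big]\,.
\label{B}
\end{equation}

Inserting Eqs.~(\ref{A}) and (\ref{B}) into Eq.~(\ref{Dgen}) yields our main
result,
\begin{align}
\frac{1}{\nu(\kappa)}={}&2-\Big(\frac{2}{21}-\frac{\kappa}{14}\Big)\varepsilon
+d_2(\kappa)\,\varepsilon^2+O(\varepsilon^3)\,,\label{main}\\
d_2(\kappa)={}&-\frac{593}{18522}+\frac{103\,\kappa}{24696}-\frac{3\kappa^2}{784}
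+\frac{\kappa(\kappa-2)}{196}\ln2\nonumber\\
&+\frac{\kappa}{98}I(\kappa)+\frac{2\kappa^3}{49}J(|\kappa|)\,,
\label{d2}
\end{align}
with $I$ and $J$ given by Eqs.~(\ref{I}) and (\ref{J}). Four remarks are in order.

(i) The exponent varies continuously, and near six dimensions strictly, with
$\kappa$. Kinetic averaging is therefore one point on a line of renormalizable
averages. For $\kappa=-1,-\frac12,0,\frac12,1$, the closed forms give
$-100\,d_2\approx3.67$, $3.46$, $3.20$, $2.59$, $1.35$.

(ii) At $\kappa=0$, we recover the result of Ref.~\cite{JaSt07},
$\nu_{\text{SAW}}=1/2+\varepsilon/42+677\varepsilon^2/42^3+O(\varepsilon^3)$.

(iii) At $\kappa=-1$, we obtain
\begin{equation}
\frac{1}{\nu_{\min}}=2-\frac{\varepsilon}{6}
-\Big[\frac{937}{588}+\frac{45}{49}\Big(\ln2-\frac{9}{10}\ln3\Big)\Big]
\Big(\frac{\varepsilon}{6}\Big)^2
\label{min}
\end{equation}
up to $O(\varepsilon^3)$. This is exactly the exponent of dynamical
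percolation~\cite{Ja85,JaSt00}. It was not used as an input, and it tests the
nonlinear terms of both diagrams.

(iv) At $\kappa=1$, we obtain
\begin{align}
\nu_{\max}={}&\frac12+\frac{\varepsilon}{168}
+\Big[\frac{3853}{16464}+\frac{33}{196}\ln2-\frac{81}{392}\ln3\Big]
\Big(\frac{\varepsilon}{6}\Big)^2\nonumber\\
&+O(\varepsilon^3)\,.
\label{max}
\end{align}
The bracket is approximately $0.1237$. Reference~\cite{JaSt07} has instead
$\frac{5365}{16464}+\frac{15}{28}(\ln2-\frac{69}{70}\ln3)\approx0.1171$. We have
not traced the origin of this difference, but the two values are easily told
apart. The only source of $\ln3$ at $\kappa=\pm1$ is $I$, and it cancels in the
sum $I(1)+I(-1)$, which is the integral belonging to $h(s_4)+h(s_5)$ in
Eq.~(\ref{WAint}). Hence $1/\nu_{\max}-1/\nu_{\min}$ cannot contain $\ln3$ at this
order. The earlier value, combined with the established Eq.~(\ref{min}), would
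leave a term $\frac97\ln3\,(\varepsilon/6)^2$ in this difference. We conclude that
it has to be replaced by Eq.~(\ref{max}).

The bias also links the extremal walks to the multifractal exponents, with which
they had no known relation~\cite{JaSt07}. Let $m_e$ be the probability that the
walk uses bond $e$, and let the average of $\sum_e s_em_e^\alpha$ grow with the
dimension $1/\nu^{(\alpha)}(\kappa)$. In the simple bubble, the longer line has
$m_e=(1+\kappa)/2$ and makes up, on average, $3/4$ of $s_1+s_2$. The one-loop term
of Eq.~(\ref{Dgen}) therefore gives, for $\alpha>0$,
\begin{align}
\frac{1}{\nu^{(\alpha)}(\kappa)}={}&2-\frac{5\varepsilon}{21}
+\Big[3\Big(\frac{1+\kappa}{2}\Big)^{\alpha}
+\Big(\frac{1-\kappa}{2}\Big)^{\alpha}\Big]\frac{\varepsilon}{14}\nonumber\\
&+O(\varepsilon^2)\,.
\label{multi}
\end{align}
For $|\kappa|<1$, this spectrum runs from the backbone ($\alpha\to0$) to the red
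bonds ($\alpha\to\infty$), and at $\kappa=0$ it agrees with Ref.~\cite{JaSt07}. At
$\kappa=\pm1$, it collapses onto $\nu_{\max}$ and $\nu_{\min}$. We have not carried
Eq.~(\ref{multi}) to second order for $\alpha\neq1$. For $0<|\kappa|<1$, the
weights $m_e$ in diagram $B$ depend on the direction of traversal, which makes
moments with $\alpha\neq1$ mix with direction-resolved ones. The mean length is
linear in the $m_e$ and is not affected.

We close with the status of these results. The coarse-graining statements (a) and
(b) are exact on every finite network. Renormalizability and the
$\varepsilon$-expansion are derived at the level of perturbative field theory.
Like the results of Ref.~\cite{JaSt07}, they rest on the real-world interpretation
of the diagrams and are not theorems about the lattice model. They concern growing
walks and make no statement about the static ensemble. Since Eq.~(\ref{rule}) can
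be evaluated blob by blob with the help of (a), the predicted variation of
$\nu(\kappa)$ is open to a numerical test.

\end{document}
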